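\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Optimal stochastic mappings]{Optimal stochastic mappings between power law and Gaussian probability distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vignat and Plastino connected power law and Gaussian probability distributions by random multiplication. Their mappings are exact both ways, but one of the two ways requires knowing the temperature. We find the best mapping that does not, for every pair of Tsallis indices and every homogeneous Hamiltonian. In one direction an exact multiplier exists. In the other no stochastic mapping is exact, a deterministic rescaling is optimal, and its total variation error is an explicit integral. We bound this error on both sides in terms of the distance between two univariate Gaussians.

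As an application we obtain, for all $n>k+2$, the exact error in the finite de Finetti theorem for $k$ out of $n$ rotation invariant coordinates. It is less than the distance between $\mathcal N(0,1)$ and $\mathcal N(0,1-k/(n-2))$. This improves the bound of D\"umbgen, Samworth and Wellner in every case, and no smaller function of $k/(n-2)$ is a valid bound.
\end{abstract}

\maketitle

\section{Introduction}

A system with Hamiltonian $H$ in contact with an infinite heat bath at inverse temperature $\beta$ has a probability distribution (PD) proportional to the Boltzmann--Gibbs factor $e^{-\beta H}$. Nonextensive thermostatistics \cite{tsallis} replaces this factor by $w_q(\beta H)$, where
\be\label{w}
w_q(E)=\bigl[1-(q-1)E\bigr]_+^{\frac1{q-1}},\qquad w_1(E)=e^{-E},
\ee
and $x_+=\max(x,0)$. In this convention $q<1$ gives heavy tails, which Beck and Cohen \cite{super} obtained by letting $\beta$ fluctuate (``superstatistics''). The case $q>1$ gives an energy cut-off and describes a finite bath \cite{PP}.

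Vignat and Plastino \cite{VP} showed that multiplication by a random scalar leads from either kind of Tsallis PD to a Gaussian, and back. The two directions are of a different nature. When $q$ is lowered, the multiplier is independent of the vector, and the same multiplier works at every temperature. When $q$ is raised, it depends on the vector through $\beta H$, so that $\beta$ must be known. We ask how well these mappings can be inverted \emph{without knowing the temperature}, by any random procedure at all. The least possible error is the deficiency of Le Cam \cite{lecam}. Torgersen \cite{torg} showed how to reduce deficiencies in translation families to a convolution problem, and solved several examples by exhibiting a least favorable factor. We follow that strategy.

Earlier work gives impossibility results, upper bounds and asymptotics. Cut-off PDs have no exact superstatistical representation (see, e.g., \cite{FD}). Write $d$ for the total variation distance, $d(P,Q)=\sup_B|P(B)-Q(B)|$. The first $k$ coordinates of a uniform point on the sphere in $\R^n$ form a Tsallis vector with $q>1$. Diaconis and Freedman \cite{DF87} proved that it is within $(k+3)/(n-k-3)$ of a Gaussian. The best such bound for all $k$ and $n$ that we know of is due to D\"umbgen, Samworth and Wellner \cite{DSW}:
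\be\label{dsw}
d<1-\sqrt{1-\theta},\qquad \theta=\frac{k}{n-2},\quad n>k+2 .
\ee
As $k,n\to\infty$ with $k/n\to\theta$, the distance is governed by
\be\label{D}
D(\theta)=d\bigl(\mathcal N(0,1),\,\mathcal N(0,1-\theta)\bigr),
\ee
and mixing does not help asymptotically \cite{DF87,DF88}. See \cite{CH} for recent asymptotics of marginals of balls. For $q<1$, Pinelis \cite{pinelis} found the best constant in dimension one when no rescaling is allowed, and \cite{ouimet,IS} give multivariate bounds.

We solve the problem exactly at every finite size. We then prove that the limit $D(\theta)$ is itself an upper bound for all $n>k+2$, and we give a lower bound that nearly matches it. These estimates rest on a product formula for the decreasing rearrangement of the density of $\log H$. Finally, for an arbitrary Hamiltonian, we show that temperature fluctuations never improve the description of a finite bath of concave entropy.

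\section{Mathematical framework}

A \emph{temperature-free mapping} is a Markov kernel $K$ from $\R^k$ to $\R^k$ that does not depend on the temperature. Multiplication by an independent scalar or matrix is an example, but $K$ may also be nonlinear, and its randomness may depend on the input. We write $K(X)$ for its output, and apply $d$ to random vectors through their laws. The vector $N$ is standard Gaussian in $\R^k$.

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. With $\lambda=(1-\theta)^{-1/2}$,
\be\label{Dmax}
D(\theta)=\max_{z>0}\,\bigl[2\Phi(\lambda z)-2\Phi(z)\bigr].
\ee
We check in the Annex that, for $0<\theta<1$,
\be\label{Dbounds}
\frac{\theta}{\sqrt{2\pi e}}\le D(\theta)<\min\Bigl\{1-\sqrt{1-\theta},\ \frac{-\log(1-\theta)}{\sqrt{2\pi e}}\Bigr\}.
\ee

\subsection{Case $q>1$}

Let $X\in\R^k$ have density
\be\label{X}
f_X(x)\propto(1-x^Tx)_+^{\frac{n-k}{2}-1},\qquad n>k+2,
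\ee
where $n$ need not be an integer. The main theorem of \cite{VP} states that $\chi_nX$ is distributed as $N$ when $\chi_n$ is an independent chi variable with $n$ degrees of freedom. The least error of a temperature-free inverse is
\[
\delta_{k,n}=\inf_K\ \sup_{\sigma>0}\ d\bigl(K(\sigma N),\,\sigma X\bigr).
\]

\begin{thm}\label{t1}
The infimum is positive and is attained by multiplication by a constant. No other independent positive multiplier attains it. With $\theta=k/(n-2)$,
\be\label{b1}
\Bigl(1-\frac1{6k}-\frac{0.7}{n-k-2}\Bigr)D(\theta)\ \le\ \delta_{k,n}\ <\ D(\theta).
\ee
\end{thm}
\begin{proof}See the Annex.\end{proof}

The exact value of $\delta_{k,n}$ is given in Theorem \ref{t3}. By (\ref{Dbounds}), the upper bound in (\ref{b1}) is always smaller than (\ref{dsw}), and the gain tends to the factor $\sqrt{\pi e/2}>2$ as $\theta\to0$. The lower bound shows that $\delta_{k,n}/D(\theta)\to1$ whenever $k$ and $n-k$ tend to infinity. In particular, the supremum of $\delta_{k,n}$ over all pairs with a given ratio $\theta$ equals $D(\theta)$.

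\subsection{Case $q<1$}

Let $Y\in\R^k$ have density
\be\label{Y}
f_Y(y)\propto(1+y^Ty)^{-\frac{m+k}2},\qquad m>0 .
\ee
Now the temperature-free direction starts from the Gaussian, since $Y$ is distributed as $N/\chi_m$. The multiplier that turns $Y$ into a Gaussian in \cite{VP} is $\chi_{m+k}/\sqrt{1+Y^TY}$, and it cannot be formed from $\sigma Y$ without knowing $\sigma$. Put
\[
\delta'_{k,m}=\inf_K\ \sup_{\sigma>0}\ d\bigl(K(\sigma Y),\,\sigma N\bigr).
\]

\begin{thm}\label{t2}
The infimum is positive and is attained by multiplication by a constant. No other independent positive multiplier attains it. With $\theta=k/(m+k)$,
\be\label{b2}
\Bigl(1-\frac1{6k}\Bigr)D(\theta)\ \le\ \delta'_{k,m}\ <\ D(\theta)+\frac{\theta}{6m}\ \le\ \Bigl(1+\frac{0.7}{m}\Bigr)D(\theta).
\ee
\end{thm}
\begin{proof}See the Annex.\end{proof}

For $k=1$ this gives $\delta'_{1,m}<0.242/m+1/(6m^2)$. Without rescaling, the best bound of the form $C/m$, valid for $m\ge4$, has $C\approx0.3165$ \cite{pinelis}. In high dimension (\ref{b2}) is much smaller than the bound of order $k^{3/2}/m$ in \cite{ouimet}.

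\subsection{Extension of the above theorems}

Fix $p_1,\dots,p_k>0$ and define the dilations $\Delta_\tau x=(\tau^{1/p_1}x_1,\dots,\tau^{1/p_k}x_k)$. Let $H:\R^k\to[0,\infty)$ be measurable, with
\[
H(\Delta_\tau x)=\tau H(x),\qquad 0<\operatorname{vol}\{H\le1\}<\infty .
\]
This covers the Hamiltonians $\sum_ic_i|x_i|^{p_i}$ considered in \cite{VP}. Put $a=\sum_i1/p_i$. For $q>1-1/a$, let $P_{q,\beta}$ be the PD with density proportional to $w_q(\beta H)$, and set
\[
\kappa=q-1,\qquad \alpha=a\kappa,\qquad \rho=1+\alpha>0,\qquad \eta=\alpha^2/\rho .
\]
Primed symbols refer in the same way to a second index $q'>1-1/a$. With $1/C_q=\int_0^\infty E^{a-1}w_q(E)\,dE$, define for $s>0$
\be\label{A}
e_q(s)=\frac{\sinh\alpha s}{\kappa\sinh\rho s},\qquad
A_q(s)=C_q\,e_q(s)^a\Bigl(\frac{\sinh s}{\sinh\rho s}\Bigr)^{1/\kappa}.
\ee
For $q=1$ these are replaced by their limits,
\[
e_1(s)=\frac{as}{\sinh s},\qquad A_1(s)=\frac{e_1(s)^a\,e^{-as\coth s}}{\Gamma(a)} .
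\]
The least error of a temperature-free mapping from index $q'$ to index $q$ is
\[
\delta(q'\to q)=\inf_K\ \sup_{\beta>0}\ d\bigl(KP_{q',\beta},\,P_{q,\beta}\bigr).
\]

\begin{thm}\label{t3}
(i) If $q\le q'$, a random dilation $\Delta_S$, with $S$ independent of the input, maps $P_{q',\beta}$ exactly to $P_{q,\beta}$ for every $\beta$.

(ii) If $q>q'$, the equation $A_q(s)=A_{q'}(s)$ has exactly one positive root $s_*$, and
\be\label{exact}
\delta(q'\to q)=2\int_0^{s_*}\bigl(A_q(s)-A_{q'}(s)\bigr)\,ds>0 .
\ee
This error is attained by $\Delta_{\tau_*}$ with $\tau_*=e_q(s_*)/e_{q'}(s_*)$, and by no other independent random dilation.

(iii) If $q>q'$, put $\theta=1-\rho'/\rho$ and $\eta_0=\min(\eta,\eta')$. Then
\be\label{b3}
e^{-\frac{1+\eta_0}{12a}}D(\theta)-\frac{(\eta-\eta')_+}{12a}\ \le\ \delta(q'\to q)\ <\ D(\theta)+\frac{(\eta'-\eta)_+}{12a}.
\ee
In particular, $\delta(q'\to q)<D(\theta)$ whenever $q>q'\ge1$.
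\end{thm}
\begin{proof}See the Annex.\end{proof}

Part (i) contains the temperature-free mappings of \cite{super,VP} and is a consequence of the classical beta--gamma identities. Our contribution is in parts (ii) and (iii).

\subsection{Application: the finite de Finetti theorem}

An infinite rotation invariant sequence is a scale mixture of independent Gaussians. The finite version of this statement \cite{DF87} can now be given with its exact constant.

\begin{cor*}
Let $n>k+2$ be an integer, and let $V\in\R^n$ have a rotation invariant law. Then $(V_1,\dots,V_k)$ is within total variation distance
\[
\delta_{k,n}<D\Bigl(\frac k{n-2}\Bigr)
\]
of a mixture of the laws $\mathcal N(0,\sigma^2I_k)$. For each $k$ and $n$, the constant $\delta_{k,n}$ cannot be lowered.
\end{cor*}
\begin{proof}
The vector $(V_1,\dots,V_k)$ is distributed as $RX$, where $R$ has the law of $|V|$ and is independent of the vector $X$ of (\ref{X}). If $c$ is the constant of Theorem \ref{t1}, then $d(RX,RcN)\le d(X,cN)=\delta_{k,n}$.

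Conversely, let $V$ be uniform on the unit sphere. Any mixture is the law of $bN$ with $b\ge0$ independent of $N$. Multiplication by $b$ is temperature-free and has error $d(bN,X)$ at every $\sigma$. Hence $d(bN,X)\ge\delta_{k,n}$.
\end{proof}

The same proof applies to mixtures of the cone measures of $\ell_p$ spheres \cite{RR}, whose marginals have density proportional to $(1-\sum_{i\le k}|x_i|^p)_+^{(n-k)/p-1}$. For $n>k+p$, Theorem \ref{t3} gives the exact error and bounds it by $D(k/(n-p))$.

\section{Physical considerations}

\subsection{Quadratic classical Hamiltonians}

Let $n$ quadratic degrees of freedom share a fixed total energy, and let $k$ of them be observed. In suitable coordinates the observed ones follow (\ref{X}). The total density of states grows as $E^{(n-2)/2}$, so the total heat capacity is $(n-2)/2$ in units of Boltzmann's constant. The canonical heat capacity of the subsystem is $k/2$. Thus $\theta$ is the ratio of the two heat capacities.

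Theorem \ref{t1} says that the best canonical description of the subsystem has error less than $D(\theta)$, which is about $0.242\,\theta$ for a large bath. This holds however few degrees of freedom are observed. Moreover, any fluctuation of the temperature makes the error strictly larger than the optimum.

\subsection{Arbitrary Hamiltonians}

The optimality of a sharp temperature does not require homogeneity, and it is not special to total variation. Let $H\ge0$ be measurable on a $\sigma$-finite measure space $(\Omega,\omega)$. This may be a classical phase space or a set of quantum energy eigenstates. Assume that
\[
0<Z(\beta)=\int e^{-\beta H}d\omega<\infty\qquad\text{for all }\beta>0 .
\]
Put $G_\beta=e^{-\beta H}/Z(\beta)$. For a probability measure $W$ on $(0,\infty)$, let $G_W=\int G_\beta\,W(d\beta)$ be the superstatistical density. For $f$ convex and continuous on $[0,\infty)$, write $I_f(p\|G)=\int f(p/G)\,G\,d\omega$. This includes total variation, relative entropy, the squared Hellinger distance, and the Tsallis divergences of positive order.

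\begin{thm}\label{t4}
Let $p=\pi(H)$ be a probability density, where $\pi$ is bounded, log-concave on $[0,\infty)$, and zero for large arguments. Then, for every such $f$,
\[
\inf_W I_f(p\|G_W)=\inf_{\beta>0}I_f(p\|G_\beta).
\]
\end{thm}
\begin{proof}See the Annex.\end{proof}

The hypothesis holds for every Tsallis PD with $q>1$. It also holds for a system weakly coupled to a finite bath with concave entropy and bounded density of states on the accessible energy range. A result of this type for the balanced urn goes back to \cite{DF80}. Our proof uses the sign-change method of \cite{KN}, which Shaked \cite{shaked} applied to mixtures from exponential families.

\section{Conclusions}

Without knowledge of the temperature, the mappings of \cite{VP} can be run exactly only toward smaller $q$. Toward larger $q$ randomness is of no use, and the least error is (\ref{exact}). Up to the explicit corrections in (\ref{b3}), this error depends only on the ratio $[1+a(q'-1)]/[1+a(q-1)]$. For cut-off PDs the large-system value is an upper bound at every finite size, and this gives the finite de Finetti theorem for rotation invariant vectors its optimal form. We have not treated densities (\ref{X}) with $k<n\le k+2$, which do not vanish at the boundary of their support.

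\section{Annex: Proofs}

\subsection{Proof of Theorem \ref{t3}, parts (i) and (ii)}

Homogeneity gives $\operatorname{vol}\{H\le E\}=E^a\operatorname{vol}\{H\le1\}$. Hence, under $P_{q,\beta}$, the variable $\log(\beta H)$ has density
\[
g_q(t)=C_q\,e^{at}w_q(e^t).
\]
For $H(x)>0$, write $x=\Delta_{H(x)}\xi$ with $H(\xi)=1$. Under any PD whose density is a function of $H$, the point $\xi$ is independent of $H$ and always has the same law. Distances between such PDs therefore equal the distances between their energy laws. Independent dilations preserve this class of PDs, since $\Delta_\tau$ maps $P_{q,\beta}$ to $P_{q,\beta/\tau}$.

\medskip\noindent\emph{Part (i).}
Let $\gamma_u$ and $B_{u,v}$ denote independent gamma and beta variables, and put $\nu=-1/\kappa-a$ for $q<1$. The variable $\beta H$ is distributed as $B_{a,1+1/\kappa}/\kappa$, as $\gamma_a$, or as $\gamma_a/(|\kappa|\gamma_\nu)$, according as $q>1$, $q=1$ or $q<1$. The identities in law $B_{u,v}\gamma_{u+v}\sim\gamma_u$ and $B_{u,v}B_{u+v,w}\sim B_{u,v+w}$ show that the following choices work:
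\[
\begin{array}{ll}
S=(\kappa'/\kappa)\,B_{a+1+1/\kappa',\,1/\kappa-1/\kappa'}&\quad(1<q<q'),\\[2pt]
S=\kappa'\,\gamma_{a+1+1/\kappa'}&\quad(1=q<q'),\\[2pt]
S=1/(|\kappa|\gamma_\nu)&\quad(q<q'=1),\\[2pt]
S=(\kappa'/\kappa)/B_{\nu,\nu'-\nu}&\quad(q<q'<1).
\end{array}
\]
For $q<1<q'$, compose the second and third choices. For $q=q'$, take $S=1$.

\begin{lem}\label{l1}
Let $I_q(s)$ be the interval of length $2s$ centered at $\log e_q(s)$. The density $g_q$ equals $A_q(s)$ at both endpoints. Among all intervals of length $2s$, $I_q(s)$ is the unique one of largest $g_q$-mass, and this mass is
\[
\Lambda_q(s)=2\int_0^sA_q(u)\,du .
\]
\end{lem}
\begin{proof}
On the support of $g_q$, the derivative $(\log g_q)'=a-e^t/(1-\kappa e^t)$ is strictly decreasing. Also, $g_q$ is continuous and tends to $0$ at both ends of its support.

Put $E_\pm=e_q(s)e^{\pm s}$. If $q\ne1$, the addition formula for $\sinh(s+\alpha s)$ gives
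\[
1-\kappa E_\pm=e^{\mp\alpha s}\,\frac{\sinh s}{\sinh\rho s}>0 .
\]
Since $\alpha/\kappa=a$, it follows that $C_qE_\pm^aw_q(E_\pm)=A_q(s)$. If $q=1$, the same conclusion follows from $E_\pm=as\coth s\pm as$.

Thus $I_q(s)=\{g_q\ge A_q(s)\}$, which proves maximality and uniqueness. It also shows that $A_q(|\cdot|)$ is the symmetric decreasing rearrangement of $g_q$, which gives the formula for the mass.
\end{proof}

\noindent\emph{Part (ii): lower bound.}
We use an averaging argument, as in \cite{torg}. Suppose that $K$ has error at most $\varepsilon$ for every $\beta$. Because the law of $\xi$ does not depend on $\beta$, $K$ induces a $\beta$-independent kernel $\tilde K$ from the input value of $\log H$ to its output value. Fix $s>0$, and put $I=I_q(s)$ and $y=-\log\beta$. Then, for every $y\in\R$,
\[
\Lambda_q(s)-\varepsilon\le\int g_{q'}(t-y)\,\tilde K(t,I+y)\,dt .
\]
For each fixed $t$, Lemma \ref{l1} gives
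\[
\int g_{q'}(t-y)\tilde K(t,I+y)\,dy=\int\tilde K(t,dt')\int_{t'-I}g_{q'}(t-y)\,dy\le\Lambda_{q'}(s).
\]
Integrate the first inequality over $|y|\le l$. Use the second one for $|t|\le l+r$, and use $\tilde K\le1$ for the other $t$. This yields
\[
2l\,(\Lambda_q(s)-\varepsilon)\le2(l+r)\Lambda_{q'}(s)+2l\int_{|u|>r}g_{q'}(u)\,du .
\]
Divide by $2l$, let $l\to\infty$, and then let $r\to\infty$. We obtain
\be\label{lower}
\delta(q'\to q)\ge\sup_{s>0}\,[\Lambda_q(s)-\Lambda_{q'}(s)].
\ee

\medskip\noindent\emph{Part (ii): attainment.}
The functions $A_q$ and $A_{q'}$ are continuous and have the same integral, so they agree at some $s_*>0$. Define $\tau_*$ as in the theorem. By Lemma \ref{l1}, the densities $g_q(t)$ and $g_{q'}(t-\log\tau_*)$ agree at both endpoints of $I_*=I_q(s_*)$. On their common support, the logarithm of their ratio has the following derivative with respect to $E=e^t$:
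\[
-\frac1{1-\kappa E}+\frac1{\tau_*-\kappa'E}
=\frac{1-\tau_*-(\kappa-\kappa')E}{(1-\kappa E)(\tau_*-\kappa'E)} .
\]
Since $\kappa>\kappa'$, this changes sign at most once, from $+$ to $-$. The ratio therefore exceeds $1$ inside $I_*$ and is less than $1$ on the rest of the common support. The support of the second density cannot end before that of the first, because the ratio would tend to infinity there. Hence the error of $\Delta_{\tau_*}$ is $\Lambda_q(s_*)-\Lambda_{q'}(s_*)>0$ at every $\beta$. With (\ref{lower}), this proves (\ref{exact}), and also
\be\label{conc}
\delta(q'\to q)=\max_{s>0}\,[\Lambda_q(s)-\Lambda_{q'}(s)].
\ee

After an independent dilation $\Delta_S$, the interval $I_*$ has mass
\[
\mathbb E\int_{I_*}g_{q'}(t-\log S)\,dt .
\]
By Lemma \ref{l1} this is less than $\Lambda_{q'}(s_*)$ unless $S=\tau_*$ almost surely. So the optimal dilation is unique. Any other root of $A_q=A_{q'}$ would therefore give the same $\tau_*$, hence the same interval on which the ratio exceeds $1$, and would equal $s_*$.

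\subsection{Proof of Theorem \ref{t3}, part (iii)}

The function $A_q$ is a hyperbolic analogue of the Zolotarev--Kanter function of stable law theory \cite{kanter}. Euler's expansions are an established tool for the latter (see, e.g., \cite{JS}), and we use them here too. Normalize $A_q$ to the probability density
\[
h(z)=\frac2{\sqrt{a\rho}}\,A_q\Bigl(\frac z{\sqrt{a\rho}}\Bigr),\qquad z>0 .
\]

\begin{lem}\label{l2}
For fixed $a$, the density $h=h_\eta$ depends on $q$ only through $\eta$. It is given by $h_\eta(z)=\sqrt{2/\pi}\;e^{-M_\eta-U_\eta(z)}$, where
\be\label{U}
U_\eta(z)=a\sum_{j\ge1}\int_0^{z^2/(a\pi^2j^2)}F_\eta(u)\,du,
\qquad
F_\eta(u)=\frac{3+(1+\eta)u}{(1+(1+\eta)u)^2+\eta u^3}.
\ee
The function $F_\eta(u)$ is strictly decreasing in $u$ and nonincreasing in $\eta$. The constants satisfy
\be\label{M}
M_\eta\le\frac{1+\eta}{12a},\qquad
0\le M_{\eta_1}-M_{\eta_0}\le\frac{\eta_1-\eta_0}{12a}\quad(\eta_1\ge\eta_0).
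\ee
\end{lem}
\begin{proof}
Let $q\ne1$ and $v_j=s^2/(\pi^2j^2)$. Applying $\sinh x/x=\prod_j(1+x^2/\pi^2j^2)$ to (\ref{A}) gives
\[
\log\frac{A_q(0+)}{A_q(s)}=\frac1\kappa\sum_{j\ge1}
\Bigl[\rho\log(1+\rho^2v_j)-\alpha\log(1+\alpha^2v_j)-\log(1+v_j)\Bigr].
\]
The bracket vanishes at $v=0$. Using $\rho=1+\alpha$ and writing $b=1+\alpha+\alpha^2$, its derivative in $v$ is
\[
\frac{\rho^3}{1+\rho^2v}-\frac{\alpha^3}{1+\alpha^2v}-\frac1{1+v}
=\frac{\alpha\rho\,(3+bv)}{(1+bv)^2+\alpha^2\rho^2v^3}.
\]
Substitute $u=\rho v$ and $z^2=a\rho s^2$. Since $b/\rho=1+\eta$ and $\alpha/\kappa=a$, we get (\ref{U}). For $q=1$,
\[
\log\frac{A_1(0+)}{A_1(s)}=a\Bigl[\log\frac{\sinh s}s+s\coth s-1\Bigr]
=a\sum_{j\ge1}\Bigl[\log(1+v_j)+\frac{2v_j}{1+v_j}\Bigr],
\]
which is (\ref{U}) with $\eta=0$.

For the monotonicity, put $x=(1+\eta)u$ and write
\[
\frac1{F_\eta(u)}=\frac{(1+x)^2}{3+x}+\frac{\eta u^3}{3+u+\eta u}.
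\]
The first term is strictly increasing in $x\ge0$. The second is nondecreasing in both $u$ and $\eta$.

It remains to compute the constant. Define $\mu$ by $\Gamma(x)=\sqrt{2\pi}\,x^{x-1/2}e^{-x+\mu(x)}$. Let $c=1/\kappa$ if $q>1$, and $c=\nu$ if $q<1$. In both cases
\be\label{etac}
\frac\eta a=\frac1c-\frac1{a+c}.
\ee
The maximum of $g_q$ is $A_q(0+)$. For $q>1$ and $q<1$ respectively, it equals
\[
\frac{a^ac^c}{(a+c)^{a+c}}\,\frac{\Gamma(a+c+1)}{\Gamma(a)\Gamma(c+1)}
\qquad\text{and}\qquad
\frac{a^ac^c}{(a+c)^{a+c}}\,\frac{\Gamma(a+c)}{\Gamma(a)\Gamma(c)} .
\]
The corresponding values of $\rho$ are $(a+c)/c$ and $c/(a+c)$. So in both cases the maximum is $\sqrt{a\rho/2\pi}\,e^{-M_\eta}$, with
\[
M_\eta=\mu(a)+\mu(c)-\mu(a+c).
\]
For $q=1$ the same holds with $c=\infty$ and $M_0=\mu(a)$.

Binet's formula states that $\mu(x)=\int_0^\infty\psi(t)e^{-xt}dt$, where $\psi(t)=\sum_{j\ge1}2/(t^2+4\pi^2j^2)$ lies between $0$ and $1/12$. Therefore
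\[
M_\eta=\int_0^\infty\psi(t)\bigl[e^{-at}+e^{-ct}(1-e^{-at})\bigr]dt .
\]
Since $c$ decreases as $\eta$ increases, (\ref{M}) follows from $0<\psi\le1/12$ and (\ref{etac}).
\end{proof}

Let $L_\eta(z)=\int_0^zh_\eta$, so that $\Lambda_q(s)=L_\eta(\sqrt{a\rho}\,s)$.

\begin{lem}\label{l3}
Let $z>0$, $0<\theta<1$ and $\lambda=(1-\theta)^{-1/2}$. For $\eta_1\ge\eta_0$,
\be\label{shape}
0\le L_{\eta_0}(z)-L_{\eta_1}(z)\le\frac{\eta_1-\eta_0}{12a}.
\ee
For every $\eta\ge0$,
\be\label{dil}
e^{-\frac{1+\eta}{12a}}\bigl[2\Phi(\lambda z)-2\Phi(z)\bigr]\le L_\eta(\lambda z)-L_\eta(z)<D(\theta).
\ee
\end{lem}
\begin{proof}
By Lemma \ref{l2}, $U_{\eta_0}-U_{\eta_1}$ is nonnegative and nondecreasing. Hence $h_{\eta_1}/h_{\eta_0}$ is nondecreasing, which gives $L_{\eta_1}\le L_{\eta_0}$. This ratio is also at least $e^{M_{\eta_0}-M_{\eta_1}}$. Thus $L_{\eta_0}-L_{\eta_1}\le1-e^{M_{\eta_0}-M_{\eta_1}}$, and (\ref{M}) gives (\ref{shape}).

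Since $F_\eta\le3$ and $\sum_j1/(\pi^2j^2)=1/6$, we have $U_\eta(z)\le z^2/2$. So $h_\eta\ge2e^{-M_\eta}\varphi$, and the left inequality in (\ref{dil}) follows.

For the right inequality, fix $z_0>0$ and choose $\sigma>0$ so that
\[
r(z)=L_\eta(z)-\bigl(2\Phi(z/\sigma)-1\bigr)
\]
vanishes at $z_0$. As $r$ also vanishes at $0$ and at $\infty$, its derivative has a zero in $(0,z_0)$ and another in $(z_0,\infty)$. Now $r'$ has the sign of $z^2/(2\sigma^2)-U_\eta(z)+\text{const}$. This is a strictly convex function of $z^2$, because $F_\eta$ is strictly decreasing. So $r'$ has exactly these two zeros, with signs $+,-,+$, and therefore $r<0$ on $(z_0,\infty)$. Consequently
\[
L_\eta(\lambda z_0)-L_\eta(z_0)<2\Phi(\lambda z_0/\sigma)-2\Phi(z_0/\sigma)\le D(\theta).\qedhere
\]
\end{proof}

To finish, put $\lambda=\sqrt{\rho/\rho'}=(1-\theta)^{-1/2}$ and $z=\sqrt{a\rho'}\,s$. With $\eta_0=\min(\eta,\eta')$,
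\begin{align*}
\Lambda_q(s)-\Lambda_{q'}(s)&=L_\eta(\lambda z)-L_{\eta'}(z)\\
&=\bigl[L_{\eta_0}(\lambda z)-L_{\eta_0}(z)\bigr]-(L_{\eta_0}-L_\eta)(\lambda z)+(L_{\eta_0}-L_{\eta'})(z).
\end{align*}
Apply (\ref{dil}) to the first term and (\ref{shape}) to the other two. Maximizing over $z$ and using (\ref{conc}) and (\ref{Dmax}) gives (\ref{b3}). The upper bound is strict because the maximum in (\ref{conc}) is attained. If $q>q'\ge1$, then $\eta>\eta'$, since $\alpha^2/(1+\alpha)$ increases for $\alpha\ge0$.

\subsection{Proof of (\ref{Dbounds}) and of Theorems \ref{t1} and \ref{t2}}

Note that $\varphi(1)=1/\sqrt{2\pi e}$. Taking $z=1/\lambda$ in (\ref{Dmax}) gives
\[
D(\theta)\ge2\varphi(1)(1-1/\lambda)\ge\varphi(1)\,\theta .
\]
Concavity of $2\Phi-1$ on $[0,\infty)$ gives
\[
2\Phi(\lambda z)-2\Phi(z)\le(1-1/\lambda)(2\Phi(\lambda z)-1)<1-\sqrt{1-\theta}.
\]
Finally, $x\varphi(x)<\varphi(1)$ for $x\ne1$, so $2\int_z^{\lambda z}\varphi<2\varphi(1)\log\lambda$. This proves (\ref{Dbounds}). In particular, $\theta/6\le0.7\,D(\theta)$.

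Now apply Theorem \ref{t3} with $H=x^Tx$, so that $a=k/2$ and $\Delta_\tau x=\sqrt\tau\,x$. Labelling the two families by $\sigma$ instead of $\beta$ only composes $K$ with a fixed dilation, and so does not change the least error.

For Theorem \ref{t1}, take $q'=1$ and $\kappa=2/(n-k-2)$. Then
\[
\theta=\frac k{n-2},\qquad \eta'=0,\qquad \frac\eta{12a}=\frac{\theta}{6(n-k-2)} .
\]
For Theorem \ref{t2}, take $q=1$ and $\kappa'=-2/(m+k)$. Then
\[
\theta=\frac k{m+k},\qquad \eta=0,\qquad \frac{\eta'}{12a}=\frac\theta{6m}.
\]
Inserting these values in (\ref{b3}), and using $e^{-1/(6k)}\ge1-1/(6k)$, gives (\ref{b1}) and (\ref{b2}). The optimal constant multipliers are $\sqrt{\tau_*/(n-k-2)}$ and $\sqrt{\tau_*(m+k)}$ respectively.

\subsection{Proof of Theorem \ref{t4}}

First let $W$ be supported on a compact interval $J\subset(0,\infty)$. Put
\[
B=\sup_{E\ge0,\ \beta\in J}\pi(E)e^{\beta E}Z(\beta)<\infty .
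\]
Then $p/G_W\le B$ for every such $W$. The Bernstein polynomials of $f$ on $[0,B]$ are convex and converge uniformly, so we may assume that $f$ is smooth.

Let $\beta_*$ minimize $I_f(p\|G_\beta)$ over $J$, and let $\langle\cdot\rangle$ denote expectation under $G_{\beta_*}$. Put
\[
\zeta(u)=uf'(u)-f(u),\qquad v=\zeta(p/G_{\beta_*}).
\]
The function $\zeta$ is nondecreasing, and $v$ is bounded. The function $G\mapsto Gf(p/G)$ is convex with derivative $-\zeta(p/G)$. Therefore
\be\label{tangent}
I_f(p\|G_W)\ge I_f(p\|G_{\beta_*})-\int(v-\langle v\rangle)\,G_W\,d\omega .
\ee
The derivative of $I_f(p\|G_\beta)$ at $\beta_*$ is $C=\langle(v-\langle v\rangle)H\rangle$. Differentiation under the integral is justified because $Z$ is finite on $(0,\infty)$. By minimality,
\be\label{kkt}
(\beta-\beta_*)\,C\ge0\qquad(\beta\in J).
\ee

We claim that $\int(v-\langle v\rangle)G_\beta\,d\omega\le0$ for every $\beta\in J$. Regard $v$ as a function of the energy $E$. Since $\pi(E)e^{\beta_*E}$ is log-concave and vanishes for large $E$, the set $\{E:v>\langle v\rangle\}$ is a bounded interval. If it is empty, the claim is clear.

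Otherwise, let $\ell$ be the affine function that agrees with $R(E)=e^{-(\beta-\beta_*)E}$ at the two endpoints of this interval (the tangent, if they coincide). By convexity, $R\le\ell$ on the interval and $R\ge\ell$ outside it. Hence $(v-\langle v\rangle)(R-\ell)\le0$ everywhere. The slope $\ell'$ has the sign of $\beta_*-\beta$, so (\ref{kkt}) gives
\[
\bigl\langle(v-\langle v\rangle)R(H)\bigr\rangle\le\bigl\langle(v-\langle v\rangle)\ell(H)\bigr\rangle=\ell'\,C\le0 .
\]
As $G_\beta$ is proportional to $R(H)G_{\beta_*}$, the claim follows. Integrating it against $W$ and using (\ref{tangent}) gives $I_f(p\|G_W)\ge\min_{\beta\in J}I_f(p\|G_\beta)$.

For general $W$, let $W_J$ be $W$ conditioned on $J$, and let $J$ increase to $(0,\infty)$. Then $G_{W_J}\to G_W$ pointwise and in $L^1(\omega)$, and the ratios $p/G_{W_J}$ remain uniformly bounded. Hence $I_f(p\|G_{W_J})\to I_f(p\|G_W)$, which shows that $I_f(p\|G_W)\ge\inf_\beta I_f(p\|G_\beta)$. The opposite inequality between the two infima holds because $W$ may be a point mass.

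\begin{thebibliography}{99}
\bibitem{tsallis} C. Tsallis, J. Stat. Phys. 52 (1988) 479--487.
\bibitem{super} C. Beck and E. G. D. Cohen, \emph{Superstatistics}, Physica A 322 (2003) 267--275.
\bibitem{PP} A. R. Plastino and A. Plastino, Phys. Lett. A 193 (1994) 140--143.
\bibitem{VP} C. Vignat and A. Plastino, \emph{Stochastic invertible mappings between power law and Gaussian probability distributions}, arXiv preprint (April 2005).
\bibitem{lecam} L. Le Cam, \emph{Sufficiency and approximate sufficiency}, Ann. Math. Statist. 35 (1964) 1419--1455.
\bibitem{torg} E. N. Torgersen, \emph{Comparison of translation experiments}, Ann. Math. Statist. 43 (1972) 1383--1399.
\bibitem{FD} C. Far\'ias and S. Davis, \emph{Fundamental temperature exclusively determines the validity of superstatistics}, arXiv:2312.04283.
\bibitem{DF87} P. Diaconis and D. Freedman, \emph{A dozen de Finetti-style results in search of a theory}, Ann. Inst. H. Poincar\'e Probab. Statist. 23 (1987) 397--423.
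\bibitem{DSW} L. D\"umbgen, R. J. Samworth and J. A. Wellner, \emph{Bounding distributional errors via density ratios}, Bernoulli 27 (2021) 818--852; arXiv:1905.03009.
\bibitem{DF88} P. Diaconis and D. Freedman, \emph{Conditional limit theorems for exponential families and finite versions of de Finetti's theorem}, J. Theoret. Probab. 1 (1988) 381--410.
\bibitem{CH} B.-S. Chen and Y.-C. Huang, \emph{Sharp Gaussian asymptotics for marginals of Euclidean balls}, arXiv:2609.14924.
\bibitem{pinelis} I. Pinelis, \emph{Exact bounds on the closeness between the Student and standard normal distributions}, ESAIM Probab. Stat. 19 (2015) 24--27; arXiv:1101.3328.
\bibitem{ouimet} F. Ouimet, \emph{Local normal approximations and probability metric bounds for the matrix-variate $T$ distribution and its application to Hotelling's $T$ statistic}, arXiv:2202.04100.
\bibitem{IS} P. Ievlev and T. Shashkov, \emph{Upper and lower bounds on TVD and KLD between centered elliptical distributions in high-dimensional setting}, arXiv:2501.02553.
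\bibitem{RR} S. T. Rachev and L. R\"uschendorf, \emph{Approximate independence of distributions on spheres and their stability properties}, Ann. Probab. 19 (1991) 1311--1337.
\bibitem{DF80} P. Diaconis and D. Freedman, \emph{Finite exchangeable sequences}, Ann. Probab. 8 (1980) 745--764.
\bibitem{KN} S. Karlin and A. Novikoff, \emph{Generalized convex inequalities}, Pacific J. Math. 13 (1963) 1251--1279.
\bibitem{shaked} M. Shaked, \emph{On mixtures from exponential families}, J. Roy. Statist. Soc. B 42 (1980) 192--198.
\bibitem{kanter} M. Kanter, \emph{Stable densities under change of scale and total variation inequalities}, Ann. Probab. 3 (1975) 697--707.
\bibitem{JS} W. Jedidi and T. Simon, \emph{Further examples of GGC and HCM densities}, arXiv:1312.2809.
\end{thebibliography}

\end{document}
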